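\documentclass[10pt,oneside]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CL}{\operatorname{CL}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Counting conjugates in 2-step nilpotent groups]{Counting conjugates and conjugator length in 2-step nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent We give a short, self-contained proof of the upper bound of Bridson and Riley on
conjugator length in 2-step nilpotent groups. A count of the central elements in a box replaces
their use of determinantal bounds for solutions of linear Diophantine equations, and torsion needs
no separate treatment. We recover their theorem that a certain 2-step nilpotent group $G_m$ has
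conjugator length function $\simeq n^{m+1}$.

\smallskip
\noindent \textbf{2020 Mathematics Subject Classification:} 20F65, 20F10, 20F18

\noindent \emph{Key words and phrases:} nilpotent groups, conjugator length, pigeonhole principle
\end{abstract}

\maketitle

\section{Introduction}

This article shows that the lengths of conjugators in a 2-step nilpotent group can be controlled by
the pigeonhole principle. Let $G$ be a group with a finite generating set. If words $u$ and $v$
represent conjugate elements, written $u\sim v$, let $\CL(u,v)$ be the least length of a word $w$
with $uw=wv$ in $G$. The \emph{conjugator length function} of $G$ is
$$\CL(n) \ = \ \max\{\, \CL(u,v) \mid u\sim v \text{ and } |u|+|v|\le n \,\}.$$
For $f,g:\N\to\N$, write $f\preceq g$ when some $C>0$ satisfies $f(n)\le Cg(Cn+C)+C$ for every $n$,
and write $f\simeq g$ when $f\preceq g\preceq f$. A change of generators distorts word lengths by a
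bounded factor, so it preserves $\CL(n)$ up to $\simeq$. Our commutators are $[g,h]=g^{-1}h^{-1}gh$.

We will reprove the three theorems of Bridson and Riley in \cite{BR}. The first says that all
polynomial degrees occur.

\begin{thm}\label{thm:degrees}
Each of the functions $n, n^2, n^3,\ldots$ is $\simeq$ to the conjugator length function of some
finitely presented group.
\end{thm}

Bridson and Riley found two families of examples. One consists of the model filiform groups
\cite{BRfil}, whose nilpotency class grows with the degree. The other, which concerns us here,
realises every degree $d\ge 2$ in class $2$.

\begin{thm}\label{thm:examples}
Let $m\ge 1$, and let $G_m$ be the group with generators $a_1,\ldots,a_m$, $b_1,b_2$,
$c_1,\ldots,c_m$, subject to the relations
$$[b_1,a_i]=c_i \quad (1\le i\le m), \qquad [b_2,a_i]=c_{i+1}^{-1} \quad (1\le i<m),$$
and to relations saying that all other pairs of generators commute. The conjugator length function
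of $G_m$ satisfies $\CL(n)\simeq n^{m+1}$.
\end{thm}

The lower bound for $G_m$ is a short calculation. The substance of Theorem~\ref{thm:examples} is
the upper bound, which holds throughout class $2$.

\begin{thm}\label{thm:upper}
Suppose that a finitely generated group $G$ has a central subgroup $Z\cong\Z^m\times T$, with $T$
finite, such that $A=G/Z$ is abelian. Then the conjugator length function of $G$ satisfies
$\CL(n)\preceq n^{m+1}$.
\end{thm}

Polynomial bounds were first given by Ji, Ogle, and Ramsey \cite{JOR} in class $2$, and by
Macdonald, Myasnikov, Nikolaev, and Vassileva \cite{MMNV} in arbitrary class. The only earlier proof
of the sharp exponent $m+1$ known to us is the one in \cite{BR}. It turns the equation $uw=wv$ into
an integer linear system with extra unknowns for the torsion, changes variables to shrink the
torsion rows, discards dependent rows, and estimates the minors of what remains. It then appeals to
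a theorem of Borosh, Flahive, Rubin, and Treybig \cite{BFRT}, which provides an integer solution no
larger than the largest of those minors.

The proof below needs none of these steps, and the only result it quotes is that a finitely
generated abelian group is a product of cyclic groups. Take a shortest conjugator $w$ from $u$ to
$v$ and, for $0\le t\le 1/n$, keep a proportion $t$ of the occurrences of each letter, rounding
down. This produces at least a constant times $|w|/n$ words. Because $w$ is shortest, they
conjugate $u$ to distinct elements. Each of these elements differs from $u$ by an element of $Z$
whose coordinates are $O(n)$, and there are only $O(n^m)$ of those. So $|w|=O(n^{m+1})$.

The underlying device, counting lattice points along a path that stays near a line segment, comes
from the study of integer linear systems. Pottier \cite{Pottier} used it to bound the minimal
non-negative solutions of $M\mathbf{x}=\mathbf{0}$. Eisenbrand and Weismantel \cite[\S2]{EW} used
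the Steinitz lemma to confine the partial sums of a solution of $M\mathbf{x}=\mathbf{b}$ to a tube
around the segment $[\mathbf{0},\mathbf{b}]$, and counted the lattice points in that tube. Our
argument is a variant of theirs, carried out in $Z$ itself and on an initial piece of the segment.
The reduction of conjugacy to a linear problem, the two size estimates in Section~\ref{sec:upper},
and the elements that give the lower bound in Section~\ref{sec:examples} all follow \cite{BR}.

The survey \cite{BRS} gives a general account of conjugator length. Among more recent results,
Gillis and Wagner \cite{GW} realise a wide range of conjugator length functions using
$S$-machines, and Der\'e and Vandermeersch \cite{DV} use Mal'cev theory and units in number fields
to realise $n^\alpha$ in class $2$ for every rational $\alpha\ge2$.

\section{Short conjugators in class-2 nilpotent groups}\label{sec:upper}

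In this section we prove Theorem~\ref{thm:upper}. All commutators in $G$ lie in the central
subgroup $Z$, so $[g,h]$ is a homomorphism in each of its two variables. Also,
\begin{equation}\label{eq:conj}
uw=wv \quad\Longleftrightarrow\quad [u,w]=u^{-1}v.
\end{equation}

Choose generators $a_1,\ldots,a_k$ for $G$ by lifting generators of the factors in a cyclic
decomposition of $A$ and appending generators of $Z$. Let $o_i$ be the order of the image of $a_i$
in $A$, with $o_i=0$ if that order is infinite. For $y\in\Z^k$, write
$a^y=a_1^{y_1}\cdots a_k^{y_k}$. Then $a^y\in Z$ exactly when each $y_i$ is a multiple of $o_i$.
Let $\pi:Z\to\Z^m$ be the projection with kernel $T$, let $\norm{\cdot}$ be the sup norm on $\R^m$,
and let $L\geq 1$ be an upper bound for all the numbers $\norm{\pi[a_i,a_j]}$ and
$\norm{\pi(a_i^{o_i})}$.

Fix $n\ge1$ and words $u\sim v$ with $|u|+|v|\le n$. By \eqref{eq:conj}, $u^{-1}v\in Z$. The vectors
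$\lambda_i=\pi[u,a_i]$ and $\beta=\pi(u^{-1}v)$ satisfy
\begin{equation}\label{eq:sizes}
\norm{\lambda_i}\ \le\ Ln \qquad\text{and}\qquad \norm{\beta}\ \le\ Ln^2 .
\end{equation}
Indeed, $[u,a_i]$ is a product of at most $n$ elements $[a_j,a_i]^{\pm1}$, which gives the first
inequality. For the second, sort the letters of $u^{-1}v$ by index. This takes at most $n(n-1)/2$
swaps of adjacent letters, each of which produces a central factor $[a_i,a_j]^{\pm1}$. The sorted
word equals some $a^e$ with $\sum|e_i|\le n$. It lies in $Z$, so it is a product of at most $n$
elements $a_i^{\pm o_i}$. In all we have at most $n(n+1)/2\le n^2$ factors, each contributing at
most $L$ to $\norm{\beta}$.

Now consider the homomorphism
$$\varphi:\Z^k\to Z,\qquad \varphi(y)=[u,a^y].$$
By \eqref{eq:conj}, $a^x$ conjugates $u$ to $v$ exactly when $\varphi(x)=u^{-1}v$. Such an $x$
exists, because $u\sim v$ and every element of $G$ is some $a^x$ times a central element. Choose one
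with $\sum|x_i|$ least. Replacing some of the $a_i$ by their inverses affects neither word lengths
nor \eqref{eq:sizes}, so we may assume that every $x_i\ge0$. We will count the set
$$Y\ =\ \{\,y(t)\mid 0\le t\le 1/n\,\},\qquad\text{where}\qquad
y(t)=\bigl(\lfloor tx_1\rfloor,\ldots,\lfloor tx_k\rfloor\bigr).$$

First, \emph{$\varphi$ is injective on $Y$}. Suppose that $s<t$ and that $y(s)\ne y(t)$ have the
same image. Then $d=y(t)-y(s)$ is a non-zero element of $\ker\varphi$ with $0\le d_i\le x_i$ for all
$i$. So $\varphi(x-d)=u^{-1}v$ and $\sum|x_i-d_i|<\sum|x_i|$, contrary to the choice of $x$.

Second, \emph{$\pi\varphi(Y)$ lies in a box of radius $(k+1)Ln$}. Since
$\sum x_i\lambda_i=\beta$, we have
$$\pi\varphi(y(t))\ =\ \sum_{i=1}^k\lfloor tx_i\rfloor\,\lambda_i
\ =\ t\beta-\sum_{i=1}^k\bigl(tx_i-\lfloor tx_i\rfloor\bigr)\lambda_i,$$
and for $0\le t\le 1/n$ this has norm at most $Ln+kLn$, by \eqref{eq:sizes}.

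The fibres of $\pi$ have $|T|$ elements, so these two facts give
$$|Y|\ \le\ |T|\,\bigl(2(k+1)Ln+1\bigr)^m.$$
On the other hand, the $i$-th coordinate of $y(t)$ takes each of the values
$0,1,\ldots,\lfloor x_i/n\rfloor$ on $Y$, so $x_i<n|Y|$ for every $i$. Therefore
$$\CL(u,v)\ \le\ x_1+\cdots+x_k\ \le\ kn\,|T|\,\bigl(2(k+1)Ln+1\bigr)^m .$$
As $k$, $L$ and $|T|$ do not depend on $u$, $v$ or $n$, Theorem~\ref{thm:upper} follows. \qed

\section{The conjugator length functions of the groups $G_m$}\label{sec:examples}

Set $c_{m+1}=1$. On the free abelian group with basis $a_1,\ldots,a_m,c_1,\ldots,c_m$, the
automorphisms $a_i\mapsto a_ic_i^{-1}$ and $a_i\mapsto a_ic_{i+1}$, both fixing every $c_j$, commute.
The presentation of $G_m$ is the usual presentation of the resulting semidirect product
$\Z^{2m}\rtimes\Z^2$, in which $b_1$ and $b_2$ act by these automorphisms. Hence $c_1,\ldots,c_m$
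form a basis for a central subgroup $Z\cong\Z^m$, and $G_m/Z$ is abelian.

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
The bound $\CL(n)\preceq n^{m+1}$ is an instance of Theorem~\ref{thm:upper}. For the reverse bound,
let $n\ge1$ and take
$$u\ =\ b_1b_2^n \qquad\text{and}\qquad v\ =\ b_1b_2^n\,[b_1^n,a_1^n].$$
Then $|u|+|v|=6n+2$ and $u^{-1}v=c_1^{n^2}$. We have $[u,a_i]=c_ic_{i+1}^{-n}$, and $u$ commutes
with the remaining generators. So, for any word $w$ in which $a_i$ has exponent sum $x_i$,
$$[u,w]\ =\ c_1^{x_1}\,c_2^{x_2-nx_1}\cdots c_m^{x_m-nx_{m-1}}.$$
By \eqref{eq:conj}, $uw=wv$ if and only if $x_1=n^2$ and $x_{i+1}=nx_i$ for $1\le i<m$, that is,
$x_i=n^{i+1}$ for all $i$. Thus $u\sim v$, and every conjugating word has at least $x_m=n^{m+1}$
letters. It follows that $\CL(6n+2)\ge n^{m+1}$, and so $n^{m+1}\preceq\CL(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
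For degree $d\ge2$, use $G_{d-1}$. For degree $1$, a well-known example is the infinite dihedral
group $\langle a,r\mid r^2,(ar)^2\rangle$. Each of its elements is uniquely $a^i$ or $a^ir$, and has
word length between $|i|$ and $|i|+1$. The conjugates of $a^i$ are $a^{\pm i}$, and they are reached
by the conjugators $1$ and $r$. Conjugating $a^ir$ by $a^j$ or by $a^jr$ gives $a^{i-2j}r$ or
$a^{2j-i}r$, respectively. So every conjugator from $a^ir$ to $a^{i'}r$ has $|j|=|i\pm i'|/2$. This
shows both that $\CL(n)\le n/2+1$ and that $\CL(r,a^{2n}r)\ge n$. Hence $\CL(n)\simeq n$.
\end{proof}

\end{document}
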